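\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{\bf Remark}

\title{A heat kernel proof of absolute continuity for the periodic
Schr\"odinger operator in a layer and in a smooth cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Filonov and Kachkovskiy proved that the operator $-\Delta+V$ with a periodic
potential $V\in L_{p,\mathrm{loc}}$ in a $d$-dimensional cylinder has absolutely
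continuous spectrum, provided that $p>d/2$ for a layer or a closed cross-section,
and $p>\max(d/2,d-2)$ in general. We give an elementary proof of this theorem.
It needs no spectral cluster estimates and no oscillatory integrals.
\end{abstract}

\section{Introduction}

Throughout the paper,
$$
\Xi=M\times\R^m,\qquad m\ge1,\qquad d=k+m\ge3,
$$
is a cylinder whose cross-section $M$ is a connected compact smooth Riemannian
manifold of dimension $k$, possibly with boundary. We write $x$ for the variable
in $M$ and $y$ for the variable in $\R^m$. A basis $b_1,\dots,b_m$ of $\R^m$
generates a lattice $\Gamma$ with cell $\Omega$. Our subject is the absolute
continuity of the spectrum of $H=-\Delta+V$, where $V$ is real and
\begin{equation}\label{per}
V(x,y+l)=V(x,y),\quad l\in\Gamma,\qquad V\in L_p(M\times\Omega).
\end{equation}

We recall which exponents $p$ are known to be admissible. In the whole space
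($k=0$), Birman and Suslina \cite{BSu} obtained $\max(d/2,d-2)$, and Shen
\cite{Shen} reached the critical value $d/2$. In a layer ($k=1$), Suslina
\cite{Su} obtained $\max(d/2,d-2)$. For $k\ge2$, the exponent $d-1$ is due to
Kachkovskiy and Filonov \cite{KF}. The same authors then proved \cite{FK} the
theorem quoted in the abstract. They derive it from the spectral cluster estimates
of Sogge \cite{So} and, if there is a boundary, of Smith and Sogge \cite{SmSo}.
Later Krupchyk and Uhlmann \cite{KU} reached $p=d/2$ for periodic metrics of
product type on $\R^d$, using uniform resolvent estimates in addition to \cite{So}.

Here we prove the theorem of \cite{FK} in full, together with its version for the
third type boundary condition (Theorems \ref{t1} and \ref{t2}), without these deep
results. About the manifold we need two textbook facts: the bound $Ct^{-k/2}$ for
the heat kernel, and the Minakshisundaram--Pleijel parametrix.

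Like all the papers above, we follow Thomas \cite{Th} and give the quasimomentum a
large imaginary part $\tau$. Two observations replace the cluster estimates.
\begin{itemize}
\item One good value of $\tau$ is enough, so we may average over $\tau$. After
this, the exponent $\max(d/2,d-2)$ comes from the Cauchy--Schwarz inequality and a
count of eigenfunctions. The geometry of the boundary plays no role.
\item For a closed manifold or a segment, the bound $C|z|^{-d/2}$ for the heat
kernel on a cell of the cylinder persists for complex times $z$ close to the
imaginary axis. Interpolation turns it into $C|z|^{-d/2p}$, which is integrable at
the origin exactly when $p>d/2$. One Laplace transform finishes the proof.
\end{itemize}

Both devices have precedents. Averaging over the large parameter was used by
Haberman and Tataru \cite{HT} in Calder\'on's problem. Theorem \ref{disp} below is
a weak relative of the short-time dispersive estimate of Burq, G\'erard and
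Tzvetkov \cite{BGT}; see \cite{BeSa} for an approach to such estimates through the
heat semigroup. Deriving resolvent bounds from dispersive ones goes back to Kato
\cite{K66}; on compact manifolds it was done by semiclassical methods in \cite{BDK}.
The choice of the quasimomentum and the test function in Lemma \ref{red} are the
same as in \cite{FK}.

\section{Formulation of the result}

Let \eqref{per} hold with $d/2<p<\infty$. The operator $H$ in $L_2(\Xi)$ is defined
by the closed semibounded form
$$
\hh[u,u]=\int_\Xi\bigl(|\nabla u|^2+V|u|^2\bigr)\,dx\,dy .
$$
Its domain is $H^1(\Xi)$ (no boundary, or the Neumann condition) or $H^1_0(\Xi)$
(the Dirichlet condition).

\begin{theorem}\label{t1}
Let $V$ be a real function satisfying \eqref{per}. Suppose that either
\begin{itemize}
\item[\rm(a)] $\partial M=\emptyset$ or $M$ is a segment, and $p>d/2$; or
\item[\rm(b)] $M$ is arbitrary, and $p>\max(d/2,d-2)$.
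\end{itemize}
Then $H$ has absolutely continuous spectrum. If $\partial M\ne\emptyset$, this
holds for both the Dirichlet and the Neumann condition.
\end{theorem}

Since $\max(d/2,d-2)$ equals $d/2$ for $d=3,4$ and $d-2$ for $d\ge5$, this covers
all four cases of \cite[Theorem 2.1]{FK}.

Now let $M=[0,a]$, and let $\sigma$ be a real $\Gamma$-periodic function on
$\partial\Xi$ that belongs to $L_{d-1}(\{0,a\}\times\Omega)$. The third type
boundary condition corresponds to the form
\begin{equation}\label{robin}
\hh[u,u]+\int_{\R^m}\bigl(\sigma(a,y)|u(a,y)|^2-\sigma(0,y)|u(0,y)|^2\bigr)\,dy,
\qquad u\in H^1(\Xi),
\end{equation}
which is again closed and semibounded.

\begin{theorem}\label{t2}
Let $M=[0,a]$, let $V$ satisfy \eqref{per} with $p>d/2$, and let
$\sigma\in L_{2d-4}(\{0,a\}\times\Omega)$. Then the operator defined by
\eqref{robin} has absolutely continuous spectrum.
\end{theorem}

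This contains \cite[Theorem 2.2]{FK}, where $\sigma\in L_2$ for $d=3$ and
$\sigma\in L_{2d-2}$ for $d\ge4$.

\begin{rem}
In case (b) the proof uses nothing about $M$ beyond the Sobolev embeddings and the
bound \eqref{nash}. It therefore applies also to bounded Lipschitz domains
$M\subset\R^k$. Hermitian matrix potentials are covered as well: read $|V|$ as the
matrix norm and apply the estimates of \S4 to each component.
\end{rem}

Put $\T=\R^m/\Gamma$ and $X=M\times\T$. For $\xi\in\C^m$, let $H(\xi)$ be the
operator in $L_2(X)$ given by the sectorial form
$$
\hh(\xi)[u,v]=\int_X\bigl(\langle\nabla_xu,\nabla_xv\rangle
+\langle(\nabla_y+i\xi)u,(\nabla_y+i\bar\xi)v\rangle+Vu\bar v\bigr)\,dx\,dy
$$
on $H^1(X)$ or $H^1_0(X)$. In the setting of Theorem \ref{t2} we add the boundary
term of \eqref{robin}, integrated over $\T$; otherwise we set $\sigma=0$. These
operators form an analytic family with compact resolvent, and the operator in $\Xi$
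is the direct integral of the $H(\xi)$ over a cell of the dual lattice. After a
dilation, $|b_1|=1$.

\begin{theorem}\label{t3}
Assume the hypotheses of Theorem {\rm\ref{t1}} or of Theorem {\rm\ref{t2}}. Given
$\lambda\in\R$ and $\xi\in\R^m$ with $\xi\perp b_1$, one can find $\tau>0$ for which
$\lambda$ is not an eigenvalue of $H((\pi+i\tau)b_1+\xi)$.
\end{theorem}

Theorems \ref{t1} and \ref{t2} follow by the classical argument of Thomas (see
\cite{BSu} or \cite[\S XIII.16]{RS}). For real $\zeta$, the eigenvalues of
$H(\zeta b_1+\xi)$ form analytic branches. If a branch were identically equal to
$\lambda$, then $\lambda$ would be an eigenvalue for all $\zeta\in\C$, by the
analytic Fredholm alternative. Theorem \ref{t3} excludes this, and a direct integral
with nonconstant analytic branches is absolutely continuous. The proof of Theorem
\ref{t3} is given in \S4.

\section{Heat kernel estimates}

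Fix $\xi\perp b_1$ and put $\theta=\pi b_1+\xi$. Constants $C,c>0$ may depend on
$M$, $\Gamma$, $\theta$ and the exponents, but not on $\tau$. We write
$\|\cdot\|_q$ for the norm in $L_q$, and $\|\cdot\|_{r\to q}$ for the operator norm
from $L_r$ to $L_q$.

Let $\mu_j$ and $\varphi_j$ be the eigenvalues and orthonormal eigenfunctions of
$-\Delta_x$ on $M$, with the Dirichlet or Neumann condition if
$\partial M\ne\emptyset$ (Neumann in the setting of Theorem \ref{t2}). Let
$\widetilde\Gamma$ be the dual lattice, with basis $\tilde b_1,\dots,\tilde b_m$,
$\langle\tilde b_i,b_j\rangle=2\pi\delta_{ij}$. The operator
$A=-\Delta_x+(-i\nabla_y+\theta)^2$ in $L_2(X)$ has the eigenfunctions and
eigenvalues
$$
\psi_{j,n}=|\Omega|^{-1/2}\varphi_j(x)e^{i\langle n,y\rangle},\qquad
\Lambda_{j,n}=\mu_j+|n+\theta|^2,\qquad n\in\widetilde\Gamma .
$$
The numbers $\nu_n=\langle n+\theta,b_1\rangle$ lie in $\pi+2\pi\Z$, so that
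$\Lambda_{j,n}\ge\nu_n^2\ge\pi^2$.

Our first tool is the standard consequence of Nash's inequality
(see \cite[\S2.4]{Da}):
\begin{equation}\label{nash}
\sum_je^{-t\mu_j}|\varphi_j(x)|^2\le Ct^{-k/2},\qquad x\in M,\quad 0<t\le1 .
\end{equation}

\begin{lemma}
For $R>0$ and $\nu\in\pi+2\pi\Z$, we have everywhere on $X$
\begin{equation}\label{count}
\sum_{\Lambda_{j,n}\le R^2,\ \nu_n=\nu}|\psi_{j,n}|^2\le CR^{d-1},\qquad
\sum_{\Lambda_{j,n}\le R^2}|\psi_{j,n}|^2\le CR^{d}.
\end{equation}
Moreover,
\begin{equation}\label{crude}
\|e^{-zA}\|_{1\to\infty}\le C(\re z)^{-d/2},\qquad\re z>0 .
\end{equation}
\end{lemma}

\begin{proof}
The sums are empty unless $R\ge\pi$. Taking $t=R^{-2}$ in \eqref{nash} gives
$\sum_{\mu_j\le R^2}|\varphi_j|^2\le CR^k$. The points $n+\theta$ with $\nu_n=\nu$
form a translate of a fixed lattice of rank $m-1$, so at most $CR^{m-1}$ of them lie
in a ball of radius $R$. This proves the first bound in \eqref{count}. Summation over
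$|\nu|\le R$ gives the second, which in turn yields
$\sum e^{-t\Lambda_{j,n}}|\psi_{j,n}|^2\le Ct^{-d/2}$ for all $t>0$. Take $t=\re z$
and apply the Cauchy--Schwarz inequality to the kernel of $e^{-zA}$.
\end{proof}

The second tool is needed only in case (a). Put
$$
g_k(z,r)=(4\pi z)^{-k/2}e^{-r^2/4z},\qquad\re z>0 .
$$
Let $\partial M=\emptyset$, let $r=\operatorname{dist}(x,x')$, and let
$U\subset M\times M$ be the set where $r$ is less than the injectivity radius. There
are functions $a_j\in C^\infty(U)$ such that $a_0(x,x)=1$ and, for every $N$,
\begin{equation}\label{MP}
(\partial_z-\Delta_x)\Bigl(g_k(z,r)\sum_{j=0}^Na_jz^j\Bigr)
=-g_k(z,r)\,z^N\Delta_xa_N\qquad\text{on }U .
\end{equation}
This is the identity of Minakshisundaram and Pleijel \cite{MP}; see also
\cite[\S3.2]{Ro}. It is checked by differentiation, for real and complex $z$ alike.
In normal coordinates centered at $x'$, with volume density $J$, one takes
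$a_0=J^{-1/2}$ and
$a_j(x)=a_0(x)\int_0^1t^{j-1}(a_0^{-1}\Delta a_{j-1})(tx)\,dt$.

\begin{theorem}\label{disp}
Let $\partial M=\emptyset$ or $M=[0,a]$, and let $0<\eta<1$. Then
$$
\|e^{-zA}\|_{1\to\infty}\le C|z|^{-d/2}\qquad\text{on}\quad
D=\{z:\ 0<|z|\le1,\ \re z\ge|z|^{2-\eta}\}.
$$
\end{theorem}

\begin{proof}
The kernel of $e^{-zA}$ is the product of a kernel on $\T$ and the kernel of
$e^{z\Delta_x}$ on $M$. We bound them by $C|z|^{-m/2}$ and $C|z|^{-k/2}$
respectively. On $D$ we have $\re(1/z)\ge|z|^{-\eta}\ge1$, and hence
$|g_k(z,r)|\le|z|^{-k/2}e^{-r^2/4}$. This settles the torus and the segment, whose
kernels are given by the method of images:
$$
\sum_{l\in\Gamma}e^{-i\langle\theta,y-y'+l\rangle}g_m(z,|y-y'+l|),\qquad
\sum_{l\in2a\Z}\bigl(g_1(z,x-x'+l)\pm g_1(z,x+x'+l)\bigr).
$$

Let $M$ be closed, $k\ge1$. Choose $\chi\in C_0^\infty(U)$ equal to $1$ near the
diagonal, and put
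$$
G(z)=\chi\,g_k(z,r)\sum_{j=0}^{3k}a_jz^j,\qquad Q(z)=(\partial_z-\Delta_x)G(z).
$$
We use the same letters for the integral operators with these kernels. By
\eqref{MP}, $Q$ is the sum of $-\chi g_kz^{3k}\Delta_xa_{3k}$ and a term with
$[\Delta_x,\chi]$, which is supported away from the diagonal. Each derivative in $x$
costs at most a factor $C/|z|$. So, for $\re z>0$ and $|z|<2$,
\begin{equation}\label{remainder}
|(1-\Delta_x)^iQ(z)|\le
C|z|^{-5k/2}\bigl(|z|^{3k}+|z|^{-1}e^{-c\re(1/z)}\bigr),\qquad 0\le i\le k .
\end{equation}
The right-hand side is bounded on $D$.

Let $f\in C^\infty(M)$. Since $G(t)f\to f$ as $t\to+0$, Duhamel's formula gives
\begin{equation}\label{duh}
e^{z\Delta_x}f=G(z)f-z\int_0^1e^{(1-t)z\Delta_x}Q(tz)f\,dt
\end{equation}
for real $z\in(0,2)$. By \eqref{remainder}, the integrand is bounded in $L_2$,
uniformly in $t$ and locally uniformly in the half-disc $\re z>0$, $|z|<2$. Both
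sides are therefore analytic there, and \eqref{duh} holds on $D$.

If $z\in D$ and $0<t\le1$, then $tz\in D$. The operator $e^{(1-t)z\Delta_x}$ is a
contraction in $L_2$ and commutes with $\Delta_x$. By the Sobolev embedding and
\eqref{remainder},
$$
\|e^{(1-t)z\Delta_x}Q(tz)f\|_\infty\le C\|(1-\Delta_x)^kQ(tz)f\|_2\le C\|f\|_1 .
$$
Also $\|G(z)f\|_\infty\le C|z|^{-k/2}\|f\|_1$. Now \eqref{duh} gives the required
bound.
\end{proof}

\section{Proof of Theorem \ref{t3}}

Let $\tau\ge1$, and write $H(\tau)$ for $H(\theta+i\tau b_1)$. The corresponding
operator $H_0(\tau)$ with $V=0$ and $\sigma=0$ is diagonal in the basis
$\psi_{j,n}$, with the eigenvalues
$$
h_{j,n}=h_{j,n}(\tau)=\Lambda_{j,n}-\tau^2+2i\tau\nu_n,\qquad|h_{j,n}|\ge2\pi\tau .
$$
For $u=\sum u_{j,n}\psi_{j,n}$ put
$$
[u]_\tau^2=\sum_{j,n}|h_{j,n}|\,|u_{j,n}|^2=\bigl\||H_0(\tau)|^{1/2}u\bigr\|_2^2 .
$$
For fixed $\tau$ the ratio $|h_{j,n}|/\Lambda_{j,n}$ is bounded above and below, so
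$[u]_\tau<\infty$ exactly on the form domain. Let $\kappa(\tau)$ be the least
constant for which, on this domain,
$$
\int_X|V||u|^2+\int_{\partial X}|\sigma||u|^2\le\kappa(\tau)\,[u]_\tau^2 .
$$

\begin{lemma}\label{red}
If $\kappa(\tau)+|\lambda|/(2\pi\tau)<1$, then $\lambda$ is not an eigenvalue of
$H(\tau)$.
\end{lemma}

\begin{proof}
Let $H(\tau)u=\lambda u$. We test this equation with the function $v$ whose
coefficients are $v_{j,n}=u_{j,n}h_{j,n}/|h_{j,n}|$. Then $[v]_\tau=[u]_\tau$, and
the free part of the form equals $[u]_\tau^2$. By the Cauchy--Schwarz inequality,
$$
[u]_\tau^2\le\int_X(|V|+|\lambda|)|uv|+\int_{\partial X}|\sigma||uv|
\le\Bigl(\kappa(\tau)+\frac{|\lambda|}{2\pi\tau}\Bigr)[u]_\tau^2 .
$$
Hence $u=0$.
\end{proof}

It remains to show, in each case, that $\liminf_{\tau\to\infty}\kappa(\tau)=0$.

\begin{proof}[Proof of Theorem \ref{t3}, the case of a closed manifold or a segment]
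Let $\sigma=0$, $p>d/2$ and $q=2p/(p-1)$. Choose $\eta>0$ so small that
$s=1-2\eta>d/(2p)$. We shall prove that
\begin{equation}\label{Lq}
\|u\|_q^2\le C\tau^{-\eta}[u]_\tau^2 .
\end{equation}
By H\"older's inequality, this gives $\kappa(\tau)\le C\|V\|_p\,\tau^{-\eta}\to0$.

Take $\omega\in\C$ with $|\omega|=1$ and $\re\omega=\tau^{\eta-1}$, and put
$$
w_{j,n}=\omega\Lambda_{j,n}+\bar\omega\tau^2
=\omega(\Lambda_{j,n}-\tau^2)+2\tau^{1+\eta}.
$$
The first expression shows that $\re w_{j,n}>0$, and the second shows that
$|w_{j,n}|\le2\tau^\eta|h_{j,n}|$. Omitting the indices, we have $|h|\ge\tau$ and
$|\arg w^{-s}|\le\pi s/2<\pi/2$. Therefore
$$
|h|^{-1}\le\tau^{-2\eta}|h|^{-s}\le2\tau^{-\eta}|w|^{-s}\le C\tau^{-\eta}\re w^{-s}
=C'\tau^{-\eta}\re\int_0^\infty t^{s-1}e^{-tw}\,dt .
$$
For $f\in L_2(X)$, multiply this by $|f_{j,n}|^2$ and sum:
\begin{equation}\label{laplace}
\sum_{j,n}\frac{|f_{j,n}|^2}{|h_{j,n}|}\le C\tau^{-\eta}\int_0^\infty
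t^{s-1}e^{-t\tau^{1+\eta}}\bigl|(e^{-t\omega A}f,f)\bigr|\,dt .
\end{equation}
Since $\|e^{-t\omega A}\|_{2\to2}\le1$, the Riesz--Thorin theorem gives
$$
\bigl|(e^{-t\omega A}f,f)\bigr|\le\|e^{-t\omega A}\|_{1\to\infty}^{1/p}\|f\|_{q'}^2,
\qquad 1/q+1/q'=1 .
$$
If $t\le1/\tau$, then $\re(t\omega)\ge t^{2-\eta}$, so $t\omega\in D$ and Theorem
\ref{disp} applies. If $t>1/\tau$, then $\re(t\omega)\ge\tau^{-2}$ and
$t^{s-1}\le\tau$, and we use \eqref{crude}. Thus the integral in \eqref{laplace} is
at most
$$
C\|f\|_{q'}^2\Bigl(\int_0^1t^{s-1-d/(2p)}\,dt
+\tau^{1+d/p}\int_{1/\tau}^\infty e^{-t\tau^{1+\eta}}\,dt\Bigr)\le C\|f\|_{q'}^2 ,
$$
because $s>d/(2p)$ and the last integral does not exceed $e^{-\tau^\eta}$. By the
Cauchy--Schwarz inequality, $|(u,f)|^2\le C\tau^{-\eta}[u]_\tau^2\|f\|_{q'}^2$, and
\eqref{Lq} follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}, the case of an arbitrary cross-section]
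Let $\sigma=0$ and $p>\max(d/2,d-2)$. Put
$$
F_\tau=\sum_{j,n}|h_{j,n}(\tau)|^{-p}|\psi_{j,n}|^2,\qquad
S(\tau)=\int_X|V|^pF_\tau .
$$
The function $F_\tau$ is bounded, by \eqref{count} and the inequality $2p>d$. By the
Cauchy--Schwarz inequality, $|u|^2\le F_\tau\sum|h_{j,n}|^p|u_{j,n}|^2$ on $X$.
Hence
$$
\bigl\||V|^{p/2}u\bigr\|_2\le S(\tau)^{1/2}\bigl\||H_0(\tau)|^{p/2}u\bigr\|_2,
\qquad u\in\dom|H_0(\tau)|^{p/2}.
$$
Recall the Heinz inequality \cite[\S10.4]{BSo}: if $B_1,B_2\ge0$ are self-adjoint,
$\dom B_2\subset\dom B_1$ and $\|B_1u\|\le\|B_2u\|$ on $\dom B_2$, then the same is
true for $B_1^\alpha$ and $B_2^\alpha$, $0<\alpha<1$. With $\alpha=1/p$ it gives
$$
\kappa(\tau)\le S(\tau)^{1/p}.
$$

We now average $F_\tau$ over $\tau\in[T,2T]$, where $T\ge2$. If
$\Lambda_{j,n}>8T^2$, then $|h_{j,n}|\ge\Lambda_{j,n}/2$. By the second bound in
\eqref{count}, summed over dyadic shells, these terms contribute at most
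$CT^{d-2p}$. For each of the other terms, the substitution
$\rho=\tau^2-\Lambda_{j,n}$ gives
$$
\frac1T\int_T^{2T}\frac{d\tau}{|h_{j,n}(\tau)|^{p}}
\le\frac1{2T^2}\int_\R\frac{d\rho}{(\rho^2+4T^2\nu_n^2)^{p/2}}
=CT^{-1-p}|\nu_n|^{1-p}.
$$
Group these terms according to the value of $\nu_n$, and use the first bound in
\eqref{count} with $R=3T$. Uniformly on $X$, we obtain
\begin{align*}
\frac1T\int_T^{2T}F_\tau\,d\tau
&\le CT^{d-2p}+CT^{d-2-p}\sum_{\nu\in\pi+2\pi\Z,\ |\nu|\le3T}|\nu|^{1-p}\\
&\le C\bigl(T^{d-2p}+T^{d-2-p}\bigr)\log T ,
\end{align*}
where we used $|\nu|^{1-p}\le C(1+T^{2-p})/|\nu|$. Both powers of $T$ are negative.
Since $|V|^p$ is integrable, the mean value of $S$ over $[T,2T]$ tends to zero. Thus
$\liminf_{\tau\to\infty}\kappa(\tau)=0$.
\end{proof}

In this case we obtain only a sequence of good values of $\tau$, whereas
\cite[Theorem 2.4]{FK} gives invertibility for all large $\tau$. For absolute
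continuity this makes no difference.

The proof of Theorem \ref{t1} is complete. For Theorem \ref{t2}, the paper \cite{FK}
quotes a trace estimate of Suslina \cite{Su}. We prove an estimate of the same kind
directly.

\begin{proof}[Proof of Theorem \ref{t3}, the case of the third type boundary condition]
The term with $V$ is controlled by \eqref{Lq}, so only the boundary term is left.
Here $m\ge2$, $\mu_j=(\pi j/a)^2$ with $j\ge0$, and $|\varphi_j|^2\le2/a$. Using the
imaginary part of $h_{j,n}$ if $|n+\theta|\le2\tau$, and the real part otherwise, we
find that
$$
|h_{j,n}|\ge E_n:=\tfrac12|\nu_n|\bigl(\tau+|n+\theta|\bigr)\ge\tau .
$$
For fixed $n$ and $E\ge1$, the inequality $|h_{j,n}|\le E$ confines $\mu_j$ to an
interval of length $2E$, so it holds for at most $CE^{1/2}$ indices $j$. Dyadic
summation gives $\sum_j|h_{j,n}|^{-1}\le CE_n^{-1/2}$.

Let $f=\sum c_ne^{i\langle n,y\rangle}$ be the trace of $u$ at $x=0$ or at $x=a$.
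The Cauchy--Schwarz inequality in $j$ yields
\begin{equation}\label{trace}
\sum_nE_n^{1/2}|c_n|^2\le C[u]_\tau^2 .
\end{equation}
In particular, $\|f\|_2^2\le C\tau^{-1/2}[u]_\tau^2$. Next, put $r=2d-4=2(m-1)$ and
write $n=\sum n_i\tilde b_i$. Then $|\nu_n|\ge1+|n_1|$ and
$\tau+|n+\theta|\ge c(1+|n_i|)$ for $i=2,\dots,m$, whence
$$
E_n^{1/2}\ge c\prod_{i=1}^m(1+|n_i|)^{1/r}.
$$
On a circle, $H^{1/(2r)}\subset L_{2r'}$, where $1/r+1/r'=1$. We apply this embedding
in each of the $m$ lattice coordinates in turn, using Minkowski's inequality to
interchange the norms. Together with \eqref{trace}, this gives
$\|f\|_{2r'}^2\le C[u]_\tau^2$. Finally, split $\sigma$ at the height $\tau^{1/4}$.
By H\"older's inequality,
$$
\int_\T|\sigma||f|^2\le
C\Bigl(\tau^{-1/4}+\bigl\|\sigma\mathbf 1_{\{|\sigma|>\tau^{1/4}\}}\bigr\|_r\Bigr)
[u]_\tau^2 .
$$
The factor in parentheses tends to zero, since $\sigma\in L_r$. Hence
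$\kappa(\tau)\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BeSa}
Bernicot~F., Samoyeau~V., {\it Dispersive estimates with loss of derivatives via the
heat semigroup and the wave operator}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 17
(2017), 969--1029.

\bibitem{BSo}
Birman~M.~Sh., Solomyak~M.~Z., {\it Spectral Theory of Self-Adjoint Operators in
Hilbert Space}, Reidel, Dordrecht, 1987.

\bibitem{BSu}
Birman~M.~Sh., Suslina~T.~A., {\it A periodic magnetic Hamiltonian with a variable
metric. The problem of absolute continuity}, St. Petersburg Math. J. 11 (2000),
no.~2, 203--232.

\bibitem{BDK}
Burq~N., Dos Santos Ferreira~D., Krupchyk~K., {\it From semiclassical Strichartz
estimates to uniform $L^p$ resolvent estimates on compact manifolds},
arXiv:1507.02307.

\bibitem{BGT}
Burq~N., G\'erard~P., Tzvetkov~N., {\it Strichartz inequalities and the nonlinear
Schr\"odinger equation on compact manifolds}, Amer. J. Math. 126 (2004), 569--605.

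\bibitem{Da}
Davies~E.~B., {\it Heat Kernels and Spectral Theory}, Cambridge University Press,
1989.

\bibitem{FK}
Filonov~N., Kachkovskiy~I., {\it Absolute continuity of the spectrum of the periodic
Schr\"odinger operator in a layer and in a smooth cylinder}, Zap. Nauchn. Sem. POMI
385 (2010), 69--82; J. Math. Sci. 178 (2011), no.~3, 274--281; arXiv:1011.1394.

\bibitem{HT}
Haberman~B., Tataru~D., {\it Uniqueness in Calder\'on's problem with Lipschitz
conductivities}, Duke Math. J. 162 (2013), no.~3; arXiv:1108.6068.

\bibitem{KF}
Kachkovskiy~I., Filonov~N., {\it Absolute continuity of the Schr\"odinger operator
spectrum in a multidimensional cylinder}, St. Petersburg Math. J. 21 (2010), no.~1,
95--109.

\bibitem{K66}
Kato~T., {\it Wave operators and similarity for some non-selfadjoint operators},
Math. Ann. 162 (1966), 258--279.

\bibitem{KU}
Krupchyk~K., Uhlmann~G., {\it Absolute continuity of the periodic Schr\"odinger
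operator in transversal geometry}, arXiv:1312.2989.

\bibitem{MP}
Minakshisundaram~S., Pleijel~\AA., {\it Some properties of the eigenfunctions of the
Laplace-operator on Riemannian manifolds}, Canad. J. Math. 1 (1949), 242--256.

\bibitem{RS}
Reed~M., Simon~B., {\it Methods of Modern Mathematical Physics, Vol.~4: Analysis of
Operators}, Academic Press, New York, 1978.

\bibitem{Ro}
Rosenberg~S., {\it The Laplacian on a Riemannian Manifold}, Cambridge University
Press, 1997.

\bibitem{Shen}
Shen~Z., {\it On absolute continuity of the periodic Schr\"odinger operators},
Internat. Math. Res. Notices (2001), no.~1, 1--31.

\bibitem{SmSo}
Smith~H.~F., Sogge~C.~D., {\it On the $L^p$ norm of spectral clusters for compact
manifolds with boundary}, Acta Math. 198 (2007), 107--153.

\bibitem{So}
Sogge~C.~D., {\it Concerning the $L^p$ norm of spectral clusters for second-order
elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988), 123--138.

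\bibitem{Su}
Suslina~T.~A., {\it On the absence of eigenvalues of a periodic matrix Schr\"odinger
operator in a layer}, Russ. J. Math. Phys. 8 (2001), no.~4, 463--486.

\bibitem{Th}
Thomas~L., {\it Time dependent approach to scattering from impurities in a crystal},
Comm. Math. Phys. 33 (1973), 335--343.

\end{thebibliography}
\end{document}
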